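\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\oI}{\mathring{I}}
\newcommand{\oJ}{\mathring{J}}
\newcommand{\oQ}{\mathring{Q}}
\newcommand{\oP}{\mathring{P}}
\newcommand{\oR}{\mathring{R}}
\newcommand{\oW}{\mathring{W}}
\newcommand{\og}{\mathring{\mathfrak{g}}}
\newcommand{\ad}{\operatorname{ad}}

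\begin{document}

\title[Simple modules of parabolic quantum affine algebras]
{A short proof of the classification of simple modules of parabolic quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bostanci and Kus parametrized the finite-dimensional simple modules of a parabolic subalgebra of an untwisted quantum affine algebra by Drinfeld polynomials of bounded degree and some further data. Their proof rests on a second triangular decomposition of the parabolic subalgebra and on a computation of the braid group action on its Cartan part. It excludes type $G_2$ and requires a certain root $\gamma_0$ to be repetition-free. We give a short proof which uses neither tool and needs neither hypothesis. Both the highest weight property and the degree bounds are deduced from the invariance of the set of weights under the Weyl group of the Levi factor.
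\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Chari and Pressley \cite{CP91,CP95}, the finite-dimensional simple type 1 modules $V(\bpi)$ of a quantum loop algebra are indexed by tuples $\bpi$ of Drinfeld polynomials. Little changes for the Borel subalgebra. Its finite-dimensional simple modules are restrictions of the $V(\bpi)$ twisted by characters, as was shown by Benkart and Terwilliger \cite{BT04} in rank one and by Bowman \cite{Bo07} in general.

Between these two algebras lie the parabolic subalgebras $\bU^J$, one for each proper subset $J$ of the nodes of the affine Dynkin diagram. Their classical counterparts are equivariant map algebras \cite{CKO18,BK25}, whose simple modules are described in \cite{NSS}. The quantum algebras were introduced by Bostanci and Kus \cite{BK25}. The main result of that paper, \cite[Theorem 4]{BK25}, parametrizes the finite-dimensional simple modules by Drinfeld polynomials, a dominant weight $\mu$ of the Levi factor which bounds their degrees, and some scalars. Related classifications for quantum current algebras of type $A$ are due to Kodera and Wada \cite{KW20} and to Fu \cite{Fu26}.

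The main difficulty comes from the affine node. If $0\in J$, one of the simple roots of the Levi factor is a positive root $\gamma_0$ of the underlying simple Lie algebra $\og$ which need not be simple there. In \cite{BK25} the highest weight theory is built from quantum root vectors, a PBW basis and a second triangular decomposition of $\bU^J$. The degree bound attached to $\gamma_0$ is then obtained by computing Lusztig's automorphisms on the Cartan currents modulo suitable left ideals. This last step is carried out when $\og$ is not of type $G_2$ and $\gamma_0$ is \emph{repetition-free}, that is, of the form $s_{i_1}\cdots s_{i_k}(\alpha_i)$ with $i_1,\dots,i_k,i$ distinct. The authors expect these hypotheses to be unnecessary \cite[Remark 8.2]{BK25}.

In this note we prove the classification for every $\og$ and every $J$ (Theorem~\ref{main}). The constructions just mentioned are replaced by two applications of one elementary fact: the weights of a module are permuted by the Weyl group of the Levi factor.

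The first application gives the highest weight property (Proposition~\ref{hw}). A Weyl group translate of a vector of maximal weight is killed by all the generators $F_j$, $j\in J$, for weight reasons. This makes $F_0$ superfluous, and the known triangular decomposition of the Borel subalgebra does the rest.

The second application gives the degree bounds. Write the highest weight of a simple module $V$ as $\nu q^{\lambda}$, where $\lambda$ records the degrees of the polynomials. Over the Borel subalgebra, $V$ has the twist of $V(\bpi)$ by $\nu$ as a subquotient. Hence $\nu q^{s\lambda}$ is a weight of $V$ for every reflection $s$. If $s$ belongs to the Levi factor, then $(s\nu)q^{\lambda}$ is a weight as well, and it cannot exceed $\nu q^{\lambda}$. So $\nu$ is dominant for the Levi factor, and this is exactly the list of degree bounds.

No result of \cite{BK25} is used. Besides the theory of quantum groups of finite type, we quote only the standard facts collected in Theorems~\ref{structure} and~\ref{CP}, on which \cite{BK25} builds too. We do take from \cite{BK25} the roots $\gamma_j$, the form of the answer, and the idea of finding each simple module in a tensor product of $V(\bpi)$ with a module whose polynomials are trivial. The proof of Lemma~\ref{shift} is due to Hernandez and Jimbo \cite{HJ12}. We bypass the operator identity of \cite[Corollary 8.2]{BK25} and make no claim about its validity in general.

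\textit{Organization of the paper:} Section~\ref{prelim} fixes notation and states the structural results that we quote. Section~\ref{loop} contains two lemmas on the modules $V(\bpi)$. In Section~\ref{top} we prove the highest weight property and construct the tensor products. The classification is stated and proved in Section~\ref{class}.

\section{Preliminaries}\label{prelim}

\subsection{}\label{roots}
We work over $\bK=\mathbb C(q)$ and write $\bZ_+$ for the non-negative integers. Let $\og$ be a complex simple Lie algebra with root system $\oR$, simple roots $\alpha_i$ and fundamental weights $\varpi_i$ for $i\in\oI=\{1,\dots,n\}$. Let $\theta$ be its highest root, $\oW$ its Weyl group, $\oQ\subseteq\oP$ the root and weight lattices, and $\oQ^+=\sum_i\bZ_+\alpha_i$. We write $\beta>0$ if $0\ne\beta\in\oQ^+$. The invariant form is normalized so that short roots have square length $2$. For a root $\gamma$ we denote the reflection by $s_\gamma$ and put
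\[
q_\gamma=q^{(\gamma,\gamma)/2},\qquad
\gamma=\sum_{i\in\oI}\mathbf a_i(\gamma)\alpha_i,\qquad
\gamma^\vee=\sum_{i\in\oI}\mathbf a^\vee_i(\gamma)\alpha^\vee_i .
\]
Set $I=\oI\sqcup\{0\}$ and $\alpha_0=-\theta$, so that affine roots are read modulo the imaginary root $\delta$. For $i,j\in I$ let $a_{ij}=\alpha_j(\alpha_i^\vee)$, $q_i=q_{\alpha_i}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$.

Fix $J\subsetneq I$ and put $\oJ=J\cap\oI$. The $\alpha_j$, $j\in J$, form a base of a root subsystem $\oR_J\subseteq\oR$ with Weyl group $\oW_J\subseteq\oW$. Let $w_\circ$ be the longest element of $\oW_{\oJ}$. The roots
\[
\gamma_j=-w_\circ(\alpha_j),\qquad j\in J,
\]
form a second base of $\oR_J$, and $q_{\gamma_j}=q_j$. \emph{All the $\gamma_j$ are positive roots of $\og$.} Indeed, for $j\in\oJ$ we have $\gamma_j=\alpha_{\bar j}$, where $j\mapsto\bar j$ is an involution of $\oJ$. If $0\in J$, then $\oJ\neq\oI$, and $\gamma_0=w_\circ(\theta)$ has the same positive coefficients as $\theta$ outside $\oJ$. We put $\bar 0=0$.

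\subsection{}
Let $\bU$ be the quantum loop algebra of $\og$, that is, the Drinfeld--Jimbo algebra of $(a_{ij})_{i,j\in I}$ without derivation and with trivial central charge. It has generators $E_i,F_i$ ($i\in I$) and $K_\beta$ ($\beta\in\oQ$), and we write $K_i=K_{\alpha_i}$. The comultiplication is
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad
\Delta(K_\beta)=K_\beta\otimes K_\beta .
\]
The algebra $\bU$ is graded by the affine root lattice, and hence by $\oQ$. Unless we say \emph{affine degree}, degrees refer to the $\oQ$-grading, in which $\deg E_i=\alpha_i=-\deg F_i$.

The \emph{parabolic quantum affine algebra} $\bU^J$ is the Hopf subalgebra generated by all $E_i$, all $K_\beta$, and the $F_j$ with $j\in J$. This is the algebra of \cite[Definition 4.1]{BK25} with $D^{\pm1}$ omitted and $C^{1/2}=1$, as in the classification theorem there. The Borel subalgebra is $\bB=\bU^{\emptyset}$. Let $\bN_J$ be the subalgebra generated by the $F_j$, $j\in J$. Since $[E_i,F_j]$ lies in the span of the $K_\beta$, we have
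\begin{equation}\label{BN}
\bU^J=\bB\,\bN_J=\bN_J\,\bB .
\end{equation}

\subsection{}
We use the Drinfeld generators $\chi^\pm_{i,r}$ and $h_{i,s}$ ($i\in\oI$, $r,s\in\bZ$, $s\ne0$) of \cite{B94}. They have affine degrees $\pm\alpha_i+r\delta$ and $s\delta$, and $\chi^+_{i,0}=E_i$. Let $\bU(\pm)$ be the subalgebra generated by the $\chi^\pm_{i,r}$, and let $\bU(0)$ be the commutative subalgebra generated by the $K_\beta$ and the $h_{i,s}$. Put $\bB(*)=\bB\cap\bU(*)$ for $*\in\{+,0,-\}$, and define
\begin{equation}\label{Lambda}
\Lambda_i(u)=\sum_{r\ge0}\Lambda_{i,r}u^r=\exp\Big(-\sum_{s\ge1}\frac{h_{i,s}}{[s]_i}u^s\Big),\qquad
\phi_i^+(u)=\sum_{r\ge0}\phi^+_{i,r}u^r=K_i\frac{\Lambda_i(uq_i^{-1})}{\Lambda_i(uq_i)} .
\end{equation}
Together with the $K_\beta$, each of the families $(h_{i,r})$, $(\Lambda_{i,r})$, $(\phi^+_{i,r})$ with $r\geq1$ generates the same subalgebra.

In the following theorem, (1) is due to Drinfeld and Beck \cite{B94}. Part (2) comes from \cite{B94,B94A} and is stated in this form in \cite[Section 2.3]{HJ12}. Part (3) is due to Damiani \cite{Da98}, see \cite[Theorem 2.6]{HJ12}. Part (4) is \cite[Proposition 3.5]{CP91}.

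\begin{thm}\label{structure}
\begin{enumerate}
\item The $\chi^\pm_{i,r}$ and the $K_\beta$ generate $\bU$. With $c_{ij}=q_i^{-a_{ij}}$ we have
\begin{gather}
[h_{j,s},\chi^\pm_{i,r}]=\pm\tfrac1s[sa_{ji}]_j\,\chi^\pm_{i,r+s},\label{R1}\\
(q_i-q_i^{-1})[\chi^+_{j,s},\chi^-_{i,r}]=\delta_{ij}\,\phi^+_{i,r+s}\qquad(r+s>0),\label{R2}\\
\chi^-_{i,r+1}\chi^-_{j,s}-c_{ij}\,\chi^-_{i,r}\chi^-_{j,s+1}
=c_{ij}\,\chi^-_{j,s}\chi^-_{i,r+1}-\chi^-_{j,s+1}\chi^-_{i,r}.\label{R3}
\end{gather}
\item Multiplication gives linear isomorphisms
\[
\bU\cong\bU(-)\otimes\bU(0)\otimes\bU(+),\qquad \bB\cong\bB(-)\otimes\bB(0)\otimes\bB(+).
\]
The algebra $\bB(0)$ is generated by the $K_\beta$ and the $\phi^+_{i,r}$, and $\bB(+)$ by the $\chi^+_{i,r}$ with $r\ge0$. Moreover $\chi^-_{i,r}\in\bB$ for $r\ge1$.
\item The element $\Delta(\phi^+_{i,r})-\sum_{s=0}^r\phi^+_{i,s}\otimes\phi^+_{i,r-s}$ of $\bB\otimes\bB$ is a sum of terms of bidegree $(-\beta,\beta)$ with $\beta>0$.
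\item For $r\geq1$ there is $c\in\bK^\times$ such that
\[
\Lambda_{i,r}-c\,(\chi^+_{i,0})^r(\chi^-_{i,1})^rK_i^{-r}\in\sum_{s\in\bZ}\bU\chi^+_{i,s}.
\]
\end{enumerate}
\end{thm}

\subsection{}\label{reflect}
\emph{From now on all modules are finite-dimensional.} Let $\mathcal K^*=\operatorname{Hom}(\oQ,\bK^\times)$, with the action $(w\omega)(\beta)=\omega(w^{-1}\beta)$ of $\oW$. We embed $\oP$ equivariantly in $\mathcal K^*$ by $q^\lambda(\beta)=q^{(\lambda,\beta)}$, and write $\eta<\omega$ if $\omega=\eta q^\beta$ with $\beta>0$. From $s_\gamma\beta=\beta-\beta(\gamma^\vee)\gamma$ we get
\begin{equation}\label{sgamma}
\omega(\gamma)=q_\gamma^m\quad\Longrightarrow\quad s_\gamma\omega=\omega q^{-m\gamma}
\qquad(\gamma\in\oR,\ m\in\bZ).
\end{equation}
Call $\omega$ \emph{$J$-integral} if $\omega(\gamma_j)\in q_j^{\bZ}$ for all $j\in J$, and \emph{$J$-dominant} if all these exponents are non-negative. A $J$-integral $\omega$ agrees on $\oR_J$ with $q^\mu$ for an integral weight $\mu$ of $\oR_J$. Hence $\omega(\gamma)\in q_\gamma^{\bZ}$ for every $\gamma\in\oR_J$, and $J$-integrality may be tested on any base of $\oR_J$.

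\begin{defn}
Let $M$ be a $\bU^J$-module.
\begin{enumerate}
\item $M$ is a \emph{weight module} if it is the sum of the spaces
\[
M_\omega=\{v\in M: K_\beta v=\omega(\beta)v\text{ for all }\beta\in\oQ\},\qquad\omega\in\mathcal K^*.
\]
\item $M$ is of \emph{type 1} if each $K_{\gamma_j}$, $j\in J$, is diagonalizable with eigenvalues in $q_j^{\bZ}$. For a weight module this says that all weights are $J$-integral.
\item $M$ is an \emph{$\ell$-weight module} if all eigenvalues of the commuting operators $\phi^+_{i,r}$ ($i\in\oI$, $r\ge0$) lie in $\bK$.
\end{enumerate}
\end{defn}

\begin{lem}
Let $M$ be a type 1 weight module for $\bU^J$, let $\omega$ be a weight of $M$ and let $w\in\oW_J$. There is $T\in\bU^J$ which maps $M'_\omega$ bijectively onto $M'_{w\omega}$ for every submodule $M'\subseteq M$. If $w\in\oW_{\oJ}$, one can take $T\in\bU^{\oJ}$. In particular, the set of weights of $M$ is $\oW_J$-invariant.
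\end{lem}

\begin{proof}
It suffices to treat $w=s_{\alpha_j}$ with $j\in J$. Let $\omega(\alpha_j)=q_j^m$. The space $\bigoplus_{k}M'_{\omega q^{k\alpha_j}}$ is a module for the copy of $U_{q_j}(\mathfrak{sl}_2)$ generated by $E_j,F_j,K_j^{\pm1}$, and its $k$-th summand is the $q_j^{m+2k}$-eigenspace of $K_j$. By \eqref{sgamma} and $\mathfrak{sl}_2$-theory we can take $T=F_j^m$ if $m\ge0$ and $T=E_j^{-m}$ otherwise.
\end{proof}

\section{Two lemmas on the quantum loop algebra}\label{loop}

\subsection{}
Let $\mathcal P$ be the set of tuples $\bpi=(\pi_i)_{i\in\oI}$ of polynomials in $\bK[u]$ with constant term $1$, and put $\lambda_{\bpi}=\sum_i\deg(\pi_i)\varpi_i$. We say that $\bpi$ \emph{splits} if every $\pi_i$ splits over $\bK$. The following is the existence half of \cite[Theorem 3.3]{CP95}, where the polynomials are $P_i(u)=\pi_i(q_iu)$.

\begin{thm}\label{CP}
For each $\bpi\in\mathcal P$ there is a finite-dimensional simple $\bU$-module $V(\bpi)=\bU(-)v_{\bpi}$, where $v_{\bpi}$ has weight $q^{\lambda_{\bpi}}$ and satisfies $\chi^+_{i,r}v_{\bpi}=0$ and $\Lambda_i(u)v_{\bpi}=\pi_i(u)v_{\bpi}$ for all $i\in\oI$, $r\in\bZ$.
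\end{thm}

\begin{rem}
Some of the sources for Theorems~\ref{structure} and~\ref{CP} work over $\mathbb C$ with $q$ transcendental. The statements over $\bK$ follow by extending scalars along an abstract field embedding $\bK\hookrightarrow\mathbb C$. For Theorem~\ref{CP}, note that a simple highest weight module is the quotient of a Verma module by the kernel of a $\bK$-valued pairing, so its formation commutes with extension of scalars.
\end{rem}

\subsection{}\label{shift}
Let $X_i^\pm\subseteq\operatorname{End}V(\bpi)$ be the span of the operators $\chi^\pm_{i,r}$, $r\in\bZ$. By \eqref{R1}, the endomorphism $\sigma=\pm[2]_i^{-1}\ad h_{i,1}$ of $X_i^\pm$ sends $\chi^\pm_{i,r}$ to $\chi^\pm_{i,r+1}$. The next lemma and its proof are taken from \cite[Proposition 3.5]{HJ12}.

\begin{lem}
For every $N\in\bZ$ the operators $\chi^\pm_{i,r}$ with $r\ge N$ span $X_i^\pm$. Consequently $V(\bpi)$ is simple as a $\bB$-module.
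\end{lem}

\begin{proof}
The map $\sigma$ is surjective, hence bijective. The span in question is finite-dimensional and $\sigma$-stable, so it is $\sigma^{-1}$-stable and equals $X_i^\pm$. By Theorem~\ref{structure}(1),(2), the algebras $\bB$ and $\bU$ therefore have the same image in $\operatorname{End}V(\bpi)$.
\end{proof}

\subsection{}\label{split}
The second lemma is needed only because $\bK$ is not algebraically closed. For this point \cite{BK25} refers to the reasoning of \cite[Theorem 4.19]{JM11}. We include a direct proof. Its steps (a) and (b) adapt the usual arguments for rationality of highest $\ell$-weights and for finite-dimensionality of weight spaces; compare \cite[Lemma 3.9]{HJ12} and \cite[Section 5]{CP95}.

\begin{lem}
$V(\bpi)$ is an $\ell$-weight module if and only if $\bpi$ splits.
\end{lem}

\begin{proof}
Write $V=V(\bpi)$, $v=v_{\bpi}$, $X_i=X_i^-$, and let $\Psi_i(u)=\sum_r\psi_{i,r}u^r$ be the eigenvalue of $\phi_i^+(u)$ on $v$. Call a subspace $S\subseteq V$ \emph{good} if there is a non-zero polynomial $f$, split over $\bK$, such that the operators in $f(\sigma)X_i$ vanish on $S$ for all $i$. We prove three equivalences.

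(a) \emph{$\bpi$ splits if and only if $\bK v$ is good.} Let $f=\sum_{k=0}^df_kt^k$. The space $(f(\sigma)X_i)v$ is killed by $X_j^+$ for $j\ne i$. Since $V$ is simple, this space is zero if and only if it is also killed by $X_i^+$. By Lemma~\ref{shift} and \eqref{R2}, this means that $\sum_kf_k\psi_{i,r+k}=0$ for all large $r$, that is, $u^df(u^{-1})\Psi_i(u)$ is a polynomial. So $\bK v$ is good exactly when all poles of the functions $\pi_i(uq_i^{-1})/\pi_i(uq_i)$ lie in $\bK$. This holds if $\bpi$ splits. If some $\pi_i$ has a root outside $\bK$, choose such a root $a$ for which $aq_i^{-2}$ is not a root. Then $aq_i^{-1}$ is a pole outside $\bK$.

(b) \emph{If $\bK v$ is good, so is $V$}; the converse is trivial. Since $V$ is a finite sum of spaces $X_{i_1}\cdots X_{i_k}v$, it suffices to show that $X_jS$ is good when $S$ is good, say for the polynomial $f$. Put $c=c_{ij}$. For $x\in X_i$ and $y\in X_j$, relation \eqref{R3} reads
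\[
(\sigma x)y-c\,x(\sigma y)=c\,y(\sigma x)-(\sigma y)x .
\]
If $x$ lies in the $\sigma$-stable space $f(\sigma)X_i$, the right-hand side vanishes on $S$. By iteration, $(g(\sigma)x)y=x(g(c\sigma)y)$ on $S$ for every polynomial $g$. Taking $g(t)=f(t/c)$ shows that $f(\sigma/c)f(\sigma)X_i$ vanishes on $X_jS$. So $X_jS$ is good for the polynomial $f(t)\prod_if(t/c_{ij})$.

(c) \emph{$V$ is good if and only if it is an $\ell$-weight module.} Goodness of $V$ says that $\sigma$ has all its eigenvalues in $\bK$ on each $X_i$. This holds for an $\ell$-weight module, since the eigenvalues of $\ad h_{i,1}$ are differences of eigenvalues of $h_{i,1}$. Conversely, for $s\geq1$ the map $\ad h_{j,s}$ acts on $X_i$ as a scalar multiple of $\sigma^s$ by \eqref{R1}. If $V$ is good, the Leibniz rule shows that $h_{j,s}$ has its eigenvalues in $\bK$ on every space $X_{i_1}\cdots X_{i_k}v$, hence on $V$. The same then holds for the $\phi^+_{j,r}$.
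\end{proof}

\section{Top vectors and tensor products}\label{top}

\subsection{}\label{param}
Let $M$ be a weight module for $\bU^J$. A \emph{top vector} of $M$ is a common eigenvector $v\neq0$ of the $\phi^+_{i,r}$ ($r\geq0$) whose weight $\omega$ is maximal among the weights of $M$. Such a vector is killed by every element of $\bU^J$ of degree $\beta>0$. Theorem~\ref{structure}(2) then gives
\begin{equation}\label{Bv}
\bB v=\bB(-)v .
\end{equation}

\begin{lem}
If $v$ is a top vector, there is $\bpi\in\mathcal P$ with $\Lambda_i(u)v=\pi_i(u)v$ for all $i\in\oI$.
\end{lem}

\begin{proof}
The element in Theorem~\ref{structure}(4) lies in $\bB$ and in the left ideal of $\bU$ generated by the $\chi^+_{i,s}$. By comparing the two triangular decompositions, we see that it is a sum of products $xy$ with $x\in\bB$ and $y\in\bB(+)$ of positive degree. So it kills $v$. As $M$ has finitely many weights, $(\chi^-_{i,1})^rv=0$ for large $r$, and therefore $\Lambda_{i,r}v=0$ for large $r$.
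\end{proof}

We call $(\bpi,\nu)$, where $\nu=\omega q^{-\lambda_{\bpi}}$, the \emph{parameter} of $v$. By \eqref{Lambda}, the parameter determines, and is determined by, the eigenvalues
\begin{equation}\label{Psi}
\phi_i^+(u)v=\omega(\alpha_i)\,\frac{\pi_i(uq_i^{-1})}{\pi_i(uq_i)}\,v,\qquad i\in\oI .
\end{equation}

\subsection{}\label{hw}
The next statement takes the place of the second triangular decomposition of $\bU^J$.

\begin{prop}
Let $M$ be a type 1 weight module for $\bU^J$ and let $v$ be a top vector of weight $\omega$. Then
\[
\bU^Jv\subseteq\bK v\oplus\bigoplus_{\eta<\omega}M_\eta .
\]
\end{prop}

\begin{proof}
Take $T\in\bU^{\oJ}$ as in Lemma~\ref{reflect} for $w=w_\circ$, and put $v'=Tv$. Applying that lemma to $M$ and to the submodule $\bU^Jv'$, we get $v\in\bU^Jv'$. For $j\in J$ the vector $F_jv'$ has weight
\[
(w_\circ\omega)q^{-\alpha_j}=w_\circ(\omega q^{\gamma_j}).
\]
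This is not a weight of $M$, because $\omega q^{\gamma_j}>\omega$ is not one. Hence $F_jv'=0$ for all $j\in J$. Now \eqref{BN}, used for $J$ and for $\oJ$, and \eqref{Bv} give
\begin{equation}\label{chain}
\bU^Jv=\bU^Jv'=\bB v'\subseteq\bU^{\oJ}v=\bN_{\oJ}\,\bB v=\bN_{\oJ}\,\bB(-)v .
\end{equation}
Both $\bN_{\oJ}$ and $\bB(-)$ are spanned by $1$ and elements of negative degree, so the claim follows.
\end{proof}

\begin{cor}
Let $V$ be a simple type 1 weight module for $\bU^J$ with a top vector $v_0$.
\begin{enumerate}
\item Every top vector of $V$ is a multiple of $v_0$.
\item If $v$ is a top vector of a type 1 weight module $M$ with the same parameter as $v_0$, then $V$ is a quotient of $\bU^Jv$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from the proposition, since $V=\bU^Jv_0$. For (2), note that $(v,v_0)$ is a top vector of $M\oplus V$. By the proposition, the submodule $S$ it generates does not contain $(0,v_0)$. Since $V$ is simple, $S\cap V=0$. Thus $S$ is the graph of a homomorphism $\bU^Jv\to V$ sending $v$ to $v_0$.
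\end{proof}

\subsection{}\label{tensor}
Let $\bL\subseteq\bU^J$ be the Levi subalgebra, generated by the $K_\beta$ and the $E_j,F_j$ with $j\in J$. It is the quantized enveloping algebra of the finite root system $\oR_J$ with an enlarged torus. Let $\nu\in\mathcal K^*$ be $J$-dominant. Then
\[
(w_\circ\nu)(\alpha_j)=\nu(\gamma_j)^{-1}\in q_j^{-\bZ_+},\qquad j\in J,
\]
so $\bL$ has a finite-dimensional simple module $L_J(\nu)$ of lowest weight $w_\circ\nu$. This is the usual module of \cite[Chapter 5]{Ja96}, with $K_\beta$ acting by $(w_\circ\nu)(\beta)q^{(\alpha,\beta)}$ on the part of degree $\alpha$ above the lowest weight vector.

Assign grade $1$ to the $E_i$ with $i\notin J$, and grade $0$ to the other generators of $\bU^J$. This is a $\bZ_+$-grading, induced by the affine degree, whose grade zero part is $\bL$. We make $L_J(\nu)$ a $\bU^J$-module by letting all elements of positive grade act by zero. These include the $\phi^+_{i,r}$ with $r>0$, because $J\ne I$ and $r\delta$ involves every affine simple root.

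The weights of $L_J(\nu)$ have the form $(w_\circ\nu)q^{\sum k_j\alpha_j}$ with $k_j\ge0$, so they are $J$-integral. Applying $w_\circ$ and Lemma~\ref{reflect}, we see that $\nu$ is a weight and that every weight has the form $\nu q^{-\sum k_j\gamma_j}$ with $k_j\ge0$. Thus $\nu$ is the largest weight of $L_J(\nu)$.

\begin{prop}
Let $\bpi\in\mathcal P$, let $\nu$ be $J$-dominant, and let $M$ be the $\bU^J$-module $V(\bpi)\otimes L_J(\nu)$.
\begin{enumerate}
\item $M$ is a type 1 weight module and has a top vector with parameter $(\bpi,\nu)$.
\item $M$ is an $\ell$-weight module if and only if $\bpi$ splits.
\item If $J=\emptyset$, then $M$ is a simple $\bB$-module.
\end{enumerate}
\end{prop}

\begin{proof}
The weights of $M$ lie in $\nu q^{\oP}$, so they are $J$-integral, and the largest is $\nu q^{\lambda_{\bpi}}$. By Theorem~\ref{structure}(3), the series $\phi_i^+(u)$ acts on $V(\bpi)\otimes L_J(\nu)_\eta$ as $\eta(\alpha_i)\,\phi_i^+(u)\otimes1$, up to terms which raise the weight of the second factor. Taking $\eta=\nu$ proves (1). The same triangularity shows that $M$ is an $\ell$-weight module if and only if $V(\bpi)$ is, so (2) follows from Lemma~\ref{split}. If $J=\emptyset$, then $L_J(\nu)$ is one-dimensional, and $E_i$ and $K_\beta$ act on $M\cong V(\bpi)$ as $E_i$ and $\nu(\beta)K_\beta$. So (3) follows from Lemma~\ref{shift}.
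\end{proof}

\section{Classification of the simple modules}\label{class}

\subsection{}
Let $\mathcal C_q$ be the category of finite-dimensional type 1 $\ell$-weight modules for $\bU^J$. It is closed under subquotients. A simple object $V$ is a weight module, because the $K_\beta$ have a common eigenvector and such vectors span a submodule. On a weight space of maximal weight the $\phi^+_{i,r}$ have a common eigenvector. So $V$ has a top vector, which is unique up to a scalar by Corollary~\ref{hw}(1).

Let $\omega$ be the weight of this vector and $\bpi_V$ its tuple of polynomials. Define an integral weight $\mu_V$ of $\oR_J$ and scalars $\mathbf b_V=(b_i)$ by
\begin{equation}\label{data}
\omega(\gamma_j)=q_j^{\mu_V(\gamma_j^\vee)}\quad(j\in J),\qquad
b_i=\omega(\alpha_i)\quad(i\in\oI\setminus\oJ).
\end{equation}
The parameter set is that of \cite[Section 8.3]{BK25}. There the condition $b_i\neq0$ is implicit, the $b_i$ being eigenvalues of the $K_i$.

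\begin{defn}
Let $\mathcal P_q^+$ be the set of triples $(\bpi,\mu,\mathbf b)$, where $\bpi\in\mathcal P$ splits, $\mu$ is an integral weight of $\oR_J$ which is dominant for the base $(\gamma_j)_{j\in J}$, and $\mathbf b\in(\bK^\times)^{\oI\setminus\oJ}$, subject to
\begin{gather}
\deg\pi_{\bar j}\le\mu(\gamma_j^\vee)\quad\text{for all }j\in J,
\qquad\text{where }\ \pi_0=\prod_{i\in\oI}\pi_i^{\mathbf a_i^\vee(\gamma_0)}\ \text{ if }0\in J,\label{bound}\\
\prod_{i\in\oI\setminus\oJ}b_i^{\mathbf a_i(\gamma_0)}\,
\prod_{i\in\oJ}q_i^{\mathbf a_i(\gamma_0)\mu(\gamma_{\bar i}^\vee)}=q_0^{\mu(\gamma_0^\vee)}
\qquad\text{if }0\in J.\label{compat}
\end{gather}
\end{defn}

\begin{thm}\label{main}
For every $\og$ and every $J\subsetneq I$, the assignment $V\mapsto(\bpi_V,\mu_V,\mathbf b_V)$ is a bijection from the set of isomorphism classes of simple objects of $\mathcal C_q$ onto $\mathcal P_q^+$.
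\end{thm}

\begin{proof}
We first rewrite $\mathcal P_q^+$. A character $\omega\in\mathcal K^*$ is given by its values on the simple roots, and $\alpha_i=\gamma_{\bar i}$ for $i\in\oJ$. So \eqref{data} is a bijection between $J$-integral characters $\omega$ and pairs $(\mu,\mathbf b)$ with $\mu$ integral which satisfy \eqref{compat}. Since $\deg\pi_{\bar j}=\lambda_{\bpi}(\gamma_j^\vee)$ for all $j\in J$, condition \eqref{bound} says that $\nu=\omega q^{-\lambda_{\bpi}}$ is $J$-dominant, and it implies that $\mu$ is dominant. We must therefore show that the parameter of the top vector gives a bijection onto
\[
\{(\bpi,\nu)\in\mathcal P\times\mathcal K^*:\ \bpi\text{ splits and }\nu\text{ is $J$-dominant}\}.
\]

\emph{The parameter lies in this set.} Let $V$ be a simple object, let $v$ be its top vector, with parameter $(\bpi,\nu)$, and put $\lambda=\lambda_{\bpi}$. Restrict $V$ to $\bB=\bU^\emptyset$, for which the type 1 and dominance conditions are void. By Proposition~\ref{tensor}(1),(3) and Corollary~\ref{hw}(2), applied to the empty set of nodes, $V(\bpi)\otimes L_\emptyset(\nu)$ is a quotient of $\bB v$. It is thus an $\ell$-weight module, and $\bpi$ splits by Proposition~\ref{tensor}(2).

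The weights of $V(\bpi)$ are $\oW$-invariant, by Lemma~\ref{reflect} for $\bU^{\oI}$. Hence $\nu q^{w\lambda}$ is a weight of $V$ for every $w\in\oW$. Fix $j\in J$, put $s=s_{\gamma_j}\in\oW_J$, and write $\nu(\gamma_j)=q_j^m$ with $m\in\bZ$. By Lemma~\ref{reflect} and \eqref{sgamma},
\[
s(\nu q^{s\lambda})=(s\nu)\,q^{\lambda}=\nu q^{\lambda}\,q^{-m\gamma_j}
\]
is a weight of $V$. Since $\nu q^\lambda$ is maximal and $\gamma_j>0$, we get $m\ge0$. So $\nu$ is $J$-dominant.

\emph{Injectivity.} By Corollary~\ref{hw}(2), two simple objects with the same parameter are isomorphic.

\emph{Surjectivity.} Suppose that $\bpi$ splits and $\nu$ is $J$-dominant. By Proposition~\ref{tensor}, the module $V(\bpi)\otimes L_J(\nu)$ lies in $\mathcal C_q$ and has a top vector $v$ with parameter $(\bpi,\nu)$. In a simple quotient of $\bU^Jv$, the image of $v$ is a top vector with the same parameter.
\end{proof}

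\begin{example}
Let $J=\{0\}$. Then $\gamma_0=\theta$, which is repetition-free only in types $A$ and $C$ (including $B_2$). In type $G_2$, with $\alpha_1$ long, we have $\theta=2\alpha_1+3\alpha_2$ and $\theta^\vee=2\alpha_1^\vee+\alpha_2^\vee$. The simple objects correspond to split pairs $(\pi_1,\pi_2)$ together with $m\in\bZ_+$ and $b_1,b_2\in\bK^\times$ such that $2\deg\pi_1+\deg\pi_2\le m$ and $b_1^2b_2^3=q^{3m}$.
\end{example}

\subsection{}
We finish by checking that the bijection of Theorem~\ref{main} is the one of \cite[Theorem 4]{BK25}. Nothing above depends on this subsection.

In \cite{BK25} the data are read off, by \eqref{Psi} and \eqref{data}, from a \emph{highest $\ell$-weight vector}. This is a common eigenvector of the $\phi^+_{i,r}$ which is killed by the $\chi^+_{i,r}$ with $r\ge0$ and, if $0\in J$, by certain root vectors $\chi^+_{\gamma_0,r}$ with $r\ge-1$, all of degree $\gamma_0$. A top vector has these properties for degree reasons, so the two maps agree.

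Conversely, every highest $\ell$-weight vector $v$ of a simple object $V$ is a top vector. To see this, let $\bT_w$ denote Lusztig's symmetries \cite{Lu93}, which satisfy $\bT_w(F_kK_k)=F_lK_l$ when $w$ takes the $k$-th affine simple root to the $l$-th. By its definition in \cite[Section 5.1]{BK25}, we have $\chi^+_{\gamma_0,-1}=\pm\bT_w(F_kK_k)$. Here $w$ is an element of the affine Weyl group which has minimal length in $\oW w$ and takes the $k$-th affine simple root to $\delta-\gamma_0$. Then $\bT_{w_\circ}\bT_w=\bT_{w_\circ w}$, and $w_\circ w$ takes this root to $\delta-\theta$. Therefore
\[
\bT_{w_\circ}(\chi^+_{\gamma_0,-1})=\pm F_0K_0\quad(\text{if }0\in J),\qquad\text{and likewise}\qquad
\bT_{w_\circ}(E_{\bar j})=-F_jK_j\quad(j\in\oJ).
\]
Viewing $V$ as an integrable $\bL$-module, we find that the non-zero vector $v'=\bT_{w_\circ}v\in\bU^{\oJ}v$ is killed by all $F_j$, $j\in J$. Equation \eqref{Bv} holds for $v$ by Theorem~\ref{structure}(2). So \eqref{chain} applies and gives $V=\bN_{\oJ}\,\bB(-)v$, which shows that the weight of $v$ is the largest weight of $V$.

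\end{document}
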